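# The Euler and Newtonian limits of the relativistic Boltzmann equation for data far from equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the compressible Euler limit of the Boltzmann equation with constant cross-section, uniformly in the speed of light $c\in[1,\infty]$. The initial datum may be arbitrarily far from local equilibrium, and there is no restriction on the variation of the temperature or velocity of the Euler flow. We deduce that the joint limit $\varepsilon\to0$, $c\to\infty$ holds on every compact interval of the lifespan of a smooth classical Euler flow. After the initial layer, the error is of exact order $\varepsilon+c^{-2}$ for every non-constant flow.

## 1. Introduction

### 1.1 Setting

Put $\delta=c^{-2}\in[0,1]$ and, for $p\in\mathbb R^3$,
$$\gamma_p=\sqrt{1+\delta|p|^2},\qquad E(p)=\frac{|p|^2}{1+\gamma_p},\qquad \hat p=\frac p{\gamma_p},\qquad D=\partial_t+\hat p\cdot\nabla_x .$$
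For finite $c$ we have $p^0=c\gamma_p$ and $E=cp^0-c^2$. The relative momentum $g$ and the Møller velocity $v$ are given by
$$g(p,q)^2=2\big(E(p)+E(q)+\delta E(p)E(q)-p\cdot q\big),\qquad \sigma=\sqrt{1+\delta g^2/4},\qquad v=\frac{g\sigma}{2\gamma_p\gamma_q}.$$
For $\omega\in\mathbb S^2$ the outgoing momenta are
$$p',q'=\frac{p+q}2\pm\frac g2\Big(\omega+\Big(\frac{\gamma_p+\gamma_q}{2\sigma}-1\Big)\frac{(p+q)\cdot\omega}{|p+q|^2}(p+q)\Big).$$
Set
$$Q^+(f,h)=\iint v f(p')h(q')\,d\omega\,dq,\qquad \nu[f]=4\pi\int vf(q)\,dq,$$
and $Q(f,h)=Q^+(f,h)-\frac12(f\nu[h]+h\nu[f])$. Both $Q^+$ and $Q$ are symmetric. We study mild solutions of
$$DF=\varepsilon^{-1}Q(F,F),\qquad F(0)=F_{\rm in},\qquad x,p\in\mathbb R^3. \tag{1.1}$$
For $c<\infty$ this is the equation of [WX]. For $c=\infty$ it is the classical hard-sphere equation.

The equilibrium with parameters $U=(n,u,\theta)$ is
$$M_\delta[U]=\frac n{Z_\delta(\theta)}e^{-g(p,u)^2/2\theta},\qquad Z_\delta(\theta)=\int e^{-E/\theta}dp .$$
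Let $\psi=(1,p,E)$. We call $\int\psi f\,dp$ the *moments* of $f$. The Euler equations, relativistic for $\delta>0$ and classical for $\delta=0$, are
$$\int\psi\,D M_\delta[U]\,dp=0. \tag{1.2}$$

### 1.2 Known results

The best result on the joint limit for (1.1) is due to Wang and Xiao [WX, Theorems 1.1 and 1.5]. For large $c$ they prove
$$|F-\mu|\le C(\varepsilon+c^{-3/2})e^{-\delta_0|p|},$$
where $\mu$ is the Maxwellian of the classical Euler flow. They remark that $3/2$ can be replaced by any exponent below $2$. They work with $H^{10}$ flows on a local existence interval and make two structural assumptions.

* The datum is a truncated Hilbert expansion, so it is prepared up to order $\varepsilon^3$.
* The local equilibrium satisfies $C^{-1}e^{-E/T_M}\le M\le Ce^{-\alpha E/T_M}$ with $\alpha>1/2$. This forces $\sup\theta<2\inf\theta$.

The same two kinds of assumption appear in Speck–Strain [SS], for fixed $c$. They also appear in Wang–Xiong–Zhang [WXZ], who obtain the rate $\varepsilon+c^{-1}$ for the Vlasov–Maxwell–Boltzmann system. For fixed $c$, Yang and Yu [YY] treat the initial layer for analytic fluctuations and short times.

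For $c=\infty$ the analytic theory is due to Nishida [N] and Ukai–Asano [UA]. Caflisch [C] treats general smooth flows with prepared data. Lachowicz [La] includes the initial layer for data close to a local Maxwellian. Estimates uniform in $c$ near a global equilibrium, in other scalings, are in [COWX, LZ].

### 1.3 New results

Let $w_a=(1+E)^2e^{aE}$ and $\|f\|_{X_a}=\|w_af\|_{L^\infty_p}$. For a Banach space $Y$, let $\mathcal H^k(Y)=Y+H^k(\mathbb R^3_x;Y)$, that is, constants plus Sobolev functions. Let
$$\mathcal K_A=\{A^{-1}\le n,\theta\le A,\ |u|\le A\}.$$
An *Euler flow with bound $A$* is a solution $U\in C([0,T];\mathcal H^4)\cap C^1([0,T];\mathcal H^3)$ of (1.2) with values in $\mathcal K_A$ and $\|U(t)\|_{\mathcal H^4}\le A$.

**Theorem 1.** *Let $A\ge1$ and $a_0,T>0$. There are $\varepsilon_0,b,\lambda,C>0$, depending only on $A,a_0,T$, such that the following holds for all $c\in[1,\infty]$ and $0<\varepsilon\le\varepsilon_0$. Let $U$ be an Euler flow with bound $A$ and let $M=M_\delta[U]$. Suppose that*
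$$F_0\ge0,\qquad \|F_0\|_{\mathcal H^3(X_{a_0})}\le A,\qquad \int\psi\,(F_0-M(0))\,dp=0. \tag{H1}$$
*Let $F_{\rm in}=F_0$ or, more generally, $F_{\rm in}=F_0+r_1+r_2\ge0$ with*
$$\|r_1\|_{H^2(X_{a_0})}+\|w_{a_0}r_2\|_{L^\infty}\le A\varepsilon,\qquad \|e^{a_0E/2}r_2\|_{L^2_{x,p}}\le A\varepsilon^3. \tag{H2}$$
*Then (1.1) has a unique solution on $[0,T]$ with $w_bF$ bounded. It is nonnegative, and*
$$w_b\,|F(t)-M(t)-G(t/\varepsilon)|\le C\varepsilon,\qquad w_b|G(\tau)|\le Ce^{-\lambda\tau}.$$
*Here, for each $x$, $M(0)+G(\tau)$ solves the spatially homogeneous equation with datum $F_0(x,\cdot)$.*

*If $F_0=M(0)$, then $G=0$. If in addition $M\le Ae^{-a'E}$ for some $a'>a_0$, one can take $b=a_0$, with $\varepsilon_0$ and $C$ depending also on $a'$.*

**Theorem 2.** *Let $U^\infty$ be a classical Euler flow on $[0,T]$ with some bound $A$, and let $\mu=M_0[U^\infty]$. Assume one of the following.*

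* *(a) $F_0\ge0$ is independent of $\varepsilon$ and $c$, belongs to $\mathcal H^4(X_{a_0})$ for the weight with $c=\infty$, and has the same classical moments as $\mu(0)$.*
* *(b) $F_0$ satisfies (H1) with $M(0)=M_\delta[U_0^c]$, where $\|U_0^c\|_{\mathcal H^4}\le A$ and $\|U_0^c-U^\infty(0)\|_{\mathcal H^3}\le Ac^{-2}$.*

*Let $F_{\rm in}$ satisfy (H2). There are positive constants $\varepsilon_0,c_0,b,\lambda,C$ such that, for $\varepsilon\le\varepsilon_0$ and $c\ge c_0$, the solution exists on $[0,T]$ and*
$$|F-\mu|\le C\big(\varepsilon+c^{-2}+e^{-\lambda t/\varepsilon}\big)e^{-bE(p)}. \tag{1.3}$$
*The term $e^{-\lambda t/\varepsilon}$ is absent if $F_0=M_\delta[U_0^c]$.*

*If $U^\infty$ is not constant on $J\times\mathbb R^3$ for an open interval $J\subset(0,T)$, there is $\kappa>0$ such that, for all small $\varepsilon$ and large $c$,*
$$\operatorname*{ess\,sup}_{J\times\mathbb R^3}\int(1+|p|)|F-\mu|\,dp\ge\kappa(\varepsilon+c^{-2}). \tag{1.4}$$

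Thus both structural assumptions of [WX] are removed. The theorems also replace $H^{10}$ by $H^4$, cover the whole smooth lifespan, and determine the rate from above and below. The datum may, for example, consist of two colliding beams or have compact support in $p$. To our knowledge, Theorem 1 is new for each fixed $c$, including $c=\infty$.

The setting of [WX] is case (b), with $F_0=M(0)$ and $a_0=1/(2T_M)$. Their first two Hilbert correctors form $r_1$, and the remaining terms form $r_2$. They match pressure, velocity and entropy at $t=0$. This gives (b) because the entropy $\log(Z_\delta/n)+1+\theta Z_\delta'/Z_\delta$ is smooth in $\delta$. Since $E\ge|p|-1$, estimate (1.3) strengthens theirs. We do not reprove their higher-order remainder bounds or their bounds in $L^2(M^{-1})$, a norm that may be infinite for our data.

**Method and credit.** Section 3 solves the homogeneous problem for large data, uniformly in $c$. For $c=\infty$, upper bounds and exponential relaxation are due to [GPV] and [Mo]; see [JSY] for relativistic upper bounds. Our proof uses the partial sums of [ACGM], a splitting by angle and entropy in the spirit of [AGT], and compactness of the gain term, which goes back to [Li].

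Section 4 proves a linear estimate around the large initial layer, in Sobolev norms with no powers of $\varepsilon$ on the derivatives. It uses Caflisch's splitting [C] in the form developed in [GMM]. One corrector then suffices. The last step of Section 5 is the $L^2$–$L^\infty$ argument of [GJJ].

## 2. Collision estimates

Constants $C,\kappa>0$ never depend on $\delta$ or $\varepsilon$. We write $f_*,f',f_*'$ for the values of $f$ at $q,p',q'$.

### 2.1 Preliminaries

We use two classical facts [CIP, CK, S].

**(F1)** The measure $v\,dp\,dq\,d\omega$ is symmetric under exchange of incoming and outgoing pairs. The law of $(p',q')$ depends only on the total momentum and energy. Hence $Q(f,h)$ has zero moments, and
$$\Pi\Psi(p,q)=\frac1{4\pi}\int\Psi(p',q')\,d\omega$$
is an orthogonal projection in $L^2(v\,dp\,dq)$. For $c<\infty$, with boldface denoting four-momenta and $\delta_{\rm D}$ the Dirac mass,
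$$\iint v\,\Phi(p',q')\,d\omega\,dq=\frac c{2p^0}\iiint\big(4c^2+g(y,z)^2\big)\,\delta_{\rm D}(\mathbf p+\mathbf q-\mathbf y-\mathbf z)\,\Phi(y,z)\frac{dq\,dy\,dz}{q^0y^0z^0}.$$

**(F2)** A continuous function with $\phi+\phi_*=\phi'+\phi_*'$ is a linear combination of the components of $\psi$. The operator $Lf=-2M^{-1/2}Q(M,\sqrt Mf)$ is self-adjoint and nonnegative in $L^2$. Its null space is spanned by $\psi\sqrt M$.

Let $P$ be the orthogonal projection onto this null space, $P^\perp=1-P$, and $\nu(p)=1+|\hat p|$. The definitions give
$$|p|^2=2E+\delta E^2,\qquad E\ge|p|-1,\qquad |\hat p|^2\le2E,\qquad \sigma^2\le\gamma_p\gamma_q .$$
The map $q\mapsto\hat q$ is injective with Jacobian $\gamma_q^{-5}$. Møller's identity $4v^2=|\hat p-\hat q|^2-\delta|(\hat p-\hat q)\times\hat q|^2$ gives
$$\frac{|\hat p-\hat q|}{2\gamma_q}\le v\le\frac{\nu+\nu_*}2 . \tag{2.1}$$

We have $g(p,u)^2/2\ge(\gamma_u-\sqrt\delta|u|)E-|u|\sqrt{2E}$ and $\gamma_u-\sqrt\delta|u|\ge(1+2|u|)^{-1}$. Hence there is $a_*=a_*(A)>0$ such that, on $[0,1]\times\mathcal K_A$,
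$$|\partial_{\delta,U}^j\sqrt M|\le C_je^{-a_*E}\quad(j\ge0),\qquad M\ge C^{-1}e^{-CE}. \tag{2.2}$$
By compactness of this parameter set, the Gram matrix of $\psi\sqrt M$ is uniformly invertible. So the kernels of $P$ and its $U$-derivatives decay exponentially in both variables, uniformly.

The outgoing energy is
$$E'=\frac{E+E_*}2+\frac g{4\sigma}(p+q)\cdot\omega. \tag{2.3}$$
It is therefore uniformly distributed on a centred subinterval of $[0,E+E_*]$ of length $g|p+q|/(2\sigma)$. For $\phi\ge0$ and convex $\chi$ we obtain
$$\int v\,\phi(E')\,d\omega\le\frac{4\pi}{|p+q|}\int_0^\infty\phi,\qquad \frac1{4\pi}\int\chi(E')\,d\omega\le\frac1{E+E_*}\int_0^{E+E_*}\chi . \tag{2.4}$$

**Lemma 3 (Carleman representation).** *For $p\ne z$ and $r>0$ there is a curve $y(\varphi)$, depending continuously on $\delta\in[0,1]$, on which $g(p,y)=r$, such that for $\Phi\ge0$*
$$\iint v\,\Phi(p',q')\,d\omega\,dq=\int\frac{4v(p,z)}{g(p,z)^2}\int_0^\infty\!\!\int_0^{2\pi}\Big(1+\frac{\delta r^2}{4+\delta g(p,z)^2}\Big)\Phi(y,z)\,r\,d\varphi\,dr\,dz .$$
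*In particular, for $\eta>0$ and $\phi\ge0$,*
$$\iint v\,\mathbf 1_{\{g(p,p')\le\eta g(p,q')\}}\,\phi(q')\,d\omega\,dq\le(\eta^2+\eta^4)\,\nu[\phi](p). \tag{2.5}$$

*Proof.* For $\delta=0$ this is Carleman's classical formula. Let $\delta>0$. In (F1), integration in $q$ gives $2\delta_{\rm D}\big(g(p,y)^2+g(p,z)^2-g(y,z)^2\big)$.

Compute the $y$-integral in the rest frame of $p$. Write $g=g(p,z)$, $\sigma=\sigma(p,z)$, and let $\vartheta$ be the angle between $y$ and $z$. In this frame
$$E(y)=r^2/2,\qquad |z|=g\sigma,\qquad dy/y^0=c^{-1}|y|\,r\,dr\,d\cos\vartheta\,d\varphi .$$
The Dirac factor becomes $\delta_{\rm D}(|y||z|\cos\vartheta-\delta E(y)E(z))$, and its root has $\cos\vartheta\in[0,1)$. The resulting density with respect to $r\,d\varphi\,dr\,dz$ is
$$\frac c{2p^0z^0}\,\frac{4c^2+g^2+r^2}{c\,g\sigma},$$
which is the stated one. The boost back to the original frame is $\xi\mapsto\xi+\big(\gamma_\xi+\frac{\delta\,p\cdot\xi}{1+\gamma_p}\big)p$, which is continuous up to $\delta=0$.

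For (2.5), integrate over $r\le\eta g$, where the bracket is at most $1+\eta^2$. ∎

### 2.2 Kernels

For $a>0$ put $m_a=e^{-aE}$ and
$$\mathsf S\Psi(p)=\iint v\,m_a(q)\Psi(p',q')\,d\omega\,dq,\qquad \mathsf T\phi=\mathsf S(m_a\otimes\phi).$$
Let $k_a(p,z)$ be the kernel of $\mathsf T$ plus $\sqrt{m_a(p)m_a(z)}$. Let
$$\Omega_N=\{|p|,|z|\le N,\ |p-z|\ge1/N\}.$$
We also write $L=\nu[M]-\mathsf K$, where
$$\mathsf K\phi=\iint v\sqrt{M_*}\,\big(2\sqrt{M'}\phi_*'-\sqrt M\phi_*\big)\,d\omega\,dq .$$
By (2.2), the kernels of $\mathsf K$ and its $U$-derivatives are bounded by $Ck_{a_*}$.

**Lemma 4.**

1. *The kernel $k_a$ is symmetric, $\int k_a\,dz\le C/(1+|p|)$, and $k_a\le C_N$ on $\Omega_N$. Moreover,*
$$\eta_N:=\sup_{\delta,p}\int k_a\mathbf 1_{\Omega_N^c}\,dz\longrightarrow0\qquad(N\to\infty).$$
2. *$\mathsf T$ and $\mathsf K$ are compact on $L^2$ and norm-continuous in $(\delta,U)$.*
3. *$|\langle\mathsf S\Psi,\phi\rangle|^2\le4\pi\langle\mathsf T\phi,\phi\rangle\iint v\Psi^2\,dp\,dq$.*

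*Proof.* For compactly supported $\phi$, (F1) gives
$$\langle\mathsf S\Psi,\phi\rangle=4\pi\big(\Psi,\Pi(\phi\otimes m_a)\big)_{L^2(v)}.$$
Hence $\mathsf T$ is symmetric and $\langle\mathsf T\phi,\phi\rangle=4\pi\|\Pi(\phi\otimes m_a)\|_{L^2(v)}^2$. Cauchy–Schwarz gives part 3.

By (2.4), $\mathsf T1\le C\int m_a(q)|p+q|^{-1}dq\le C/(1+|p|)$.

Let $|p|,|z|\le N$. Then $g(p,z)^2=|p-z|^2-\delta(E(p)-E(z))^2\ge|p-z|^2/(1+N^2)$. In Lemma 3 we have $4v/g^2\le2/g$ and $m_a(y)\le Ce^{-r^2/C_N}$. Thus $k_a\le C_N/|p-z|$.

To bound $\eta_N$, first discard $|p|\ge N_1$, at a cost $C/N_1$. For $|p|\le N_1$, the region $|p-z|<1/N$ contributes at most $C_{N_1}N^{-2}$. The region $|z|>N$ contributes at most $C_{N_1}e^{-aN/4}$, because $E(q)\ge E(z)-E(p)$. This proves part 1.

By Schur's test, restricting the kernels to $\Omega_N$ changes the operators by $O(\eta_N)$ in norm. The restricted kernels are bounded. They are pointwise continuous in $(\delta,U)$, by Lemma 3 and dominated convergence. They are therefore continuous in the Hilbert–Schmidt norm, which proves part 2. ∎

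For any function $B$, write
$$2Q(B,R)=K_BR-\nu[B]R,\qquad K_BR=2Q^+(B,R)-B\nu[R].$$
Energy conservation gives $w_a(p)\le m_a(q)w_a(p')w_a(q')$. So, if $a'>a$, each of the two terms of $K_B$ has a kernel bounded by
$$C\|B\|_{X_{a'}}\,k(p,z)\frac{w_a(z)}{w_a(p)},\qquad k=k_{\min(a,a'-a)}. \tag{2.6}$$
Split $K_B=K_B^{\rm b}+K_B^{\rm s}$, where $K_B^{\rm b}$ has the kernel restricted to $\Omega_N$. This kernel is bounded and compactly supported. The operator $K_B^{\rm s}$ has norm at most $C\eta_N\|B\|_{X_{a'}}$, both on $X_a$ and on $L^1(w_a)$.

### 2.3 Bilinear bounds, local existence and coercivity

Let $\Gamma(f,h)=M^{-1/2}Q(\sqrt Mf,\sqrt Mh)$. We have
$$\|Q^+(f,h)\|_{X_a}+\|\nu^{-1}Q(f,h)\|_{X_a}\le C\|f\|_{X_a}\|h\|_{X_a}, \tag{2.7}$$
$$\|Q(f,h)\|_{L^1(w_a)}\le C\big(\|\nu f\|_{L^1(w_a)}\|h\|_{L^1(w_a)}+\|f\|_{L^1(w_a)}\|\nu h\|_{L^1(w_a)}\big), \tag{2.8}$$
$$\|\nu^{-1/2}\Gamma(f,h)\|_{L^2}\le C\big(\|\nu^{1/2}f\|_{L^2}\|h\|_{L^2}+\|f\|_{L^2}\|\nu^{1/2}h\|_{L^2}\big). \tag{2.9}$$
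The loss terms are bounded by (2.1). For the gain term in (2.7), use (2.4) and
$$\frac{w_a(p)}{w_a(p')w_a(q')}\le2m_a(q)\big((1+E')^{-2}+(1+E_*')^{-2}\big).$$
For (2.8), use (F1) and $w_a(p')\le w_a(p)w_a(q)$. For (2.9), use Lemma 4(3).

These bounds and (2.6) hold with absolute values inside the integrals. By Minkowski's inequality they extend to functions with values in spatial function spaces. We use this with the products $\mathcal H^2\cdot H^s\subset H^s$, for $s=0,2$, and $L^\infty\cdot L^2\subset L^2$.

**Lemma 5.** *If $F_{\rm in}\ge0$ and $w_aF_{\rm in}$ is bounded, then (1.1) has a nonnegative local solution, which continues as long as $w_aF$ stays bounded. It is unique among all solutions, of either sign, with $w_{a'}F$ bounded for some $a'>0$.*

*Proof.* Iterate
$$DF_{j+1}+\varepsilon^{-1}\nu[F_j]F_{j+1}=\varepsilon^{-1}Q^+(F_j,F_j).$$
The iterates are nonnegative. By (2.7), $\|w_aF_j\|_{L^\infty}\le2\|w_aF_{\rm in}\|_{L^\infty}$ for a time $\varepsilon/(C\|w_aF_{\rm in}\|_{L^\infty})$. By (2.6), they contract in the norm with weight $w_{a/2}$.

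For $W=F-\tilde F$ we have
$$Q(F,F)-Q(\tilde F,\tilde F)=Q^+(F+\tilde F,W)-\tilde F\nu[W]-\nu[F]W. \tag{2.10}$$
Since $\nu[F]\ge0$, uniqueness follows from (2.6) and Gronwall's lemma with a smaller weight. ∎

**Lemma 6.**

1. *If $F\ge0$, $\int F\ge C_1^{-1}$ and $\int F(1+E+|\log F|)\le C_1$, then $\nu[F]\ge\kappa\nu$, with $\kappa=\kappa(C_1)$.*
2. *For $U\in\mathcal K_A$ we have $\langle L\phi,\phi\rangle\ge\kappa\|\nu^{1/2}P^\perp\phi\|_{L^2}^2$.*

*Proof.* Choose $N$ so that $\{|q|\le N\}$ carries mass at least $1/(2C_1)$. Its subset where $|\hat q-\hat p|\le\eta$ has measure at most $C_N\eta^3$. By the entropy bound, this subset carries mass at most $1/(4C_1)$ if $\eta$ is small. Now (2.1) gives $\nu[F]\ge\kappa\max(\eta,|\hat p|-N)$, which proves part 1.

For part 2 we argue by compactness, as in [WX]. If it fails, there are $(\delta_j,U_j)\to(\delta,U)$ and $\phi_j\rightharpoonup\phi$ with
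$$P_j\phi_j=0,\qquad \int\nu[M_j]\phi_j^2=1,\qquad \langle L_j\phi_j,\phi_j\rangle\to0 .$$
Lemma 4(2) gives $\langle\mathsf K\phi,\phi\rangle=1$. Lower semicontinuity gives $\int\nu[M]\phi^2\le1$. So $\phi$ is a nonzero element of the null space of $L$. But $P\phi=0$, a contradiction. ∎

## 3. The initial layer

Call a pair $(M,F_0)$ of functions of $p$ *admissible* if $M=M_\delta[U]$ with $U\in\mathcal K_A$, $F_0\ge0$, $\|F_0\|_{X_{a_0}}\le A$, and $F_0-M$ has zero moments. In this section $F$ solves
$$\partial_\tau F=Q(F,F),\qquad F(0)=F_0 .$$
All bounds are uniform over $\delta$ and admissible pairs.

On its lifespan, the solution from Lemma 5 conserves its moments and satisfies the entropy inequality
$$\mathscr H(F(\tau_2))+\int_{\tau_1}^{\tau_2}\mathscr D(F)\,d\tau\le\mathscr H(F(\tau_1)), \tag{3.1}$$
where
$$\mathscr H(F)=\int F\log\frac FM,\qquad \mathscr D(F)=\iiint v\big(\sqrt{F'F_*'}-\sqrt{FF_*}\big)^2 .$$
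To justify this for data that vanish somewhere, add $\eta/w_a$ to the datum. The solution is then at least $\eta w_a^{-1}e^{-C\nu\tau}$, so the usual computation applies. Let $\eta\to0$ on short time intervals, using (2.10) and Fatou's lemma.

Consequently $\int F|\log F|\le C$, and Lemma 6 gives $\nu[F]\ge\kappa\nu$.

**Proposition 7.** *There is $0<a_1\le\min(a_0,a_*)/4$ such that $F$ is global and $\sup_\tau\|F(\tau)\|_{X_{a_1}}\le C$.*

*Proof.* Consider the maximal solution in $X_{a_1}$, with $a_1$ to be chosen.

*Exponential moments.* For $n\ge l\ge2$ let $\mathrm e_n(x)=\sum_{j\le n}x^j/j!$ and $\chi_n(x)=\sum_{l\le j\le n}x^j/j!$. For $x,y\ge0$,
$$\frac1x\int_0^x\chi_n\le\frac{\mathrm e_n(x)}l,\qquad \mathrm e_n(x+y)\le\mathrm e_n(x)\mathrm e_n(y),\qquad \mathrm e_n(x)\le2\chi_n(x)+1+C_l\sqrt x .$$
Put $I=\int F\chi_n(2a_1E)$ and $I_\nu=\int\nu F\chi_n(2a_1E)$. Conservation of mass and energy gives $\int\nu(1+\sqrt E)F\le C_1$. If $C_l\sqrt{2a_1}\le1$, then (F1), (2.1) and (2.4) give
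$$\frac{dI}{d\tau}\le\frac{4\pi}l(2I+C_1)(2I_\nu+C_1)-\kappa I_\nu .$$
Fix $l>4\pi(2+C_1)^2/\kappa$. Since $I_\nu\ge I$, the right side is negative when $I=1$. Now fix $a_1$ so small that also $\int F_0(e^{2a_1E}-1)<1$. Then $I\le1$ at all times. Letting $n\to\infty$ gives $\int Fe^{2a_1E}\le2+C_1$.

*Pointwise bound.* Let $\phi=w_{a_1}F$. The moment bound gives $\nu[\phi]\le C\nu[F]$. Using it for large $p$, and the entropy bound for bounded $p$, we also get
$$\nu[\phi\mathbf 1_{\phi>K}]\le o(1)\,\nu[F]\qquad(K\to\infty),$$
uniformly.

Let $y$ be the supremum of $\phi$ on a compact interval $[0,\tau_1]$ of the lifespan. By symmetry,
$$w_{a_1}Q^+(F,F)\le2\iint v\,\mathbf 1_{\{g(p,p')\le g(p,q')\}}\,\phi'\phi_*'\,d\omega\,dq .$$
For $\eta\le1$, cover the domain by three sets:

* $g(p,p')\le\eta g(p,q')$;
* $\phi'\le K$;
* $\phi'>K$ and $g(p,q')\le\eta^{-1}g(p,p')$.

Apply (2.5) on each set, exchanging $p'$ and $q'$ on the third. This gives
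$$w_{a_1}Q^+(F,F)\le4\eta^2y\,\nu[\phi]+4K\nu[\phi]+4\eta^{-4}y\,\nu[\phi\mathbf 1_{\phi>K}].$$
Choose $\eta$ small and then $K$ large. We get $\partial_\tau\phi\le(y/2+C-\phi)\nu[F]$. Hence $y\le\max(A,2C)$, and the solution is global. ∎

Put $a_2=a_1/2$ and $G=F-M$.

**Proposition 8.** *$\|G(\tau)\|_{X_{a_2}}\to0$ as $\tau\to\infty$, uniformly.*

*Proof.* Let $(\delta_j,U_j)\to(\delta,U)$. Let $F_j\ge0$ be bounded in $X_{a_1}$, with the moments of $M_j$, and suppose $\mathscr D(F_j)\to0$. We claim that $\mathscr H(F_j)\to0$. We pass to subsequences freely, and denote by $F_\infty$ the weak limit of $F_j$.

By Cauchy–Schwarz,
$$\iiint v_j\,|F_j'F_{j*}'-F_jF_{j*}|\to0 . \tag{3.2}$$
In particular $Q^+(F_j,F_j)-F_j\nu[F_j]\to0$ in $L^1$.

The function $u_j=e^{a_2E}Q^+(F_j,F_j)$ equals $\mathsf S_j\Psi_j$, with $\iint v_j\Psi_j^2\le C$. Let $u$ be its weak limit in $L^2$. By Lemma 4,
$$|\langle u_j,u_j-u\rangle|^2\le C\langle\mathsf T_j(u_j-u),u_j-u\rangle\to0,$$
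so $u_j\to u$ strongly. Also $\nu[F_j]\to\nu[F_\infty]\ge\kappa$ pointwise. Therefore $F_j\to F_\infty$ almost everywhere, dominated by $Ce^{-a_1|p|}$.

Testing the difference in (3.2) against bounded continuous functions gives $F_\infty\otimes F_\infty=\Pi(F_\infty\otimes F_\infty)$. In particular
$$F_\infty=Q^+(F_\infty,F_\infty)/\nu[F_\infty].$$
The right side is continuous. Indeed, approximate $F_\infty$ almost everywhere by $f_i\in C_c$, bounded in $X_{a_1}$. Each $Q^+(f_i,f_i)$ is continuous, and $Q^+(F_\infty+f_i,F_\infty-f_i)\to0$ uniformly by (2.6) and Lemma 4. Hence $F_\infty'F_{\infty*}'=F_\infty F_{\infty*}$ for all collisions.

The set $\{F_\infty>0\}$ is thus open, nonempty and stable under collisions. After a boost it contains the origin. Suppose that $\{E<\rho\}$, with $\rho<\infty$, is the largest centred ball it contains. Collide two orthogonal momenta of energy slightly below $\rho$. By (2.3) and rotation invariance, the outgoing momenta cover a neighbourhood of $\{E=\rho\}$. This contradicts maximality, so $F_\infty>0$ everywhere.

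By (F2), $\log(F_\infty/M)$ is a combination of the components of $\psi$. Therefore $\int(F_\infty-M)\log(F_\infty/M)=0$, and $F_\infty=M$. Dominated convergence proves the claim.

By (3.1), every interval $[0,\tau]$ contains a time at which $\mathscr D\le C/\tau$. The claim and the monotonicity of $\mathscr H$ give $\mathscr H(F(\tau))\to0$ uniformly. By Pinsker's inequality, $\|G(\tau)\|_{L^1}\to0$ uniformly.

Finally, with $B=(F+M)/2$,
$$\partial_\tau G+\nu[B]G=K_BG,\qquad \|K_BG\|_{X_{a_2}}\le C\eta_N+C_N\|G\|_{L^1}.$$
Duhamel's formula completes the proof. ∎

Let $\lambda=\kappa/2$, with $\kappa$ a common constant for the two parts of Lemma 6. Write
$$\|R\|_{\mathcal X}=\sup_\tau e^{\lambda\tau}\|R(\tau)\|_{X_{a_2}}.$$
Let $\mathcal X$ be the space of $R\in C([0,\infty);L^1)$ with zero moments and finite norm.

**Lemma 9.** *Let $B=F$ or $B=(F+M)/2$. If $R(0)$ and $S$ have zero moments, the solution of $\partial_\tau R=2Q(B,R)+S$ satisfies*
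$$\|R\|_{\mathcal X}\le Cd,\qquad d:=\|R(0)\|_{X_{a_2}}+\|\nu^{-1}S\|_{\mathcal X}.$$

*Proof.* The operator $K_B$ is bounded on $X_{a_2}$, and $\int_0^\infty\nu e^{-(\kappa\nu-\lambda)\tau}d\tau\le2/\kappa$. Hence the solution exists, has zero moments, and satisfies $\|R(\tau)\|_{X_{a_2}}\le Ce^{C\tau}d$. The absorptions below are made on finite time intervals.

First replace $B$ by $M$. By uniqueness in $L^1(w_{a_2/2})$, we have $R=h+\sqrt Mf$, where $h(0)=R(0)$, $f(0)=0$ and
$$\partial_\tau h+\nu[M]h=K_M^{\rm s}h+S,\qquad \partial_\tau f+Lf=M^{-1/2}K_M^{\rm b}h .$$
For large $N$, Duhamel's formula gives $\|h\|_{\mathcal X}\le Cd$. Lemma 6 then gives $\|P^\perp f\|_{L^2}\le Cde^{-\lambda\tau}$. The same bound holds for $Pf$, because $\sqrt Mf$ and $-h$ have equal moments. So $\|R\|_{L^1}\le Cde^{-\lambda\tau}$.

Now $R$ itself solves the equation for $h$, with source $S+K_M^{\rm b}R$. Hence $\|R\|_{\mathcal X}\le Cd$.

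For the given $B$, apply this result on $[\tau_0,\infty)$ with the additional source $2Q(B-M,R)$. By (2.7) and Proposition 8, this source can be absorbed for a large, uniform $\tau_0$. On $[0,\tau_0]$ use the bound $Ce^{C\tau}d$. ∎

**Proposition 10.** *Under (H1), $\|G\|_{\mathcal H^3(\mathcal X)}\le C$.*

*Proof.* Lemma 9 with $B=(F+M)/2$ gives $\|G\|_{\mathcal X}\le C\|G(0)\|_{X_{a_2}}$ for each admissible pair.

The equation for $G$ is $\partial_\tau G=Q(2M+G,G)$. Change $(M,G(0))$ by a small pair $(m,R_0)\in X_{a_2}^2$, where $R_0$ has zero moments. The change $R$ in $G$ must solve
$$\partial_\tau R=2Q(F,R)+2Q(m,G+R)+Q(R,R),\qquad R(0)=R_0 .$$
By Lemma 9 and (2.7), this is a fixed point problem in $\mathcal X$ which is polynomial in $(R,m,R_0)$ and contractive on a ball of uniform radius. Its solution is smooth in $(m,R_0)$, with uniformly bounded derivatives. If the new pair is admissible, $G+R$ is its layer, by Lemma 5.

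The map $x\mapsto Y(x)=(M(0,x),F_0(x)-M(0,x))$ is bounded in $\mathcal H^3(X_{a_2}^2)$, and hence in $W^{1,\infty}$. The chain rule gives
$$\sum_{j=1}^3\|\nabla_x^jG\|_{\mathcal X}\le C\sum_{j=1}^3\|\nabla_x^jY\|.$$
Let $\bar Y$ be the limit of $Y$ at infinity and $\bar G$ its layer. The local Lipschitz bound and the uniform bound on $G$ give $\|G-\bar G\|_{\mathcal X}\le C\|Y-\bar Y\|$. Take $L^2_x$ norms. ∎

## 4. A linear estimate around the layer

From now on $M=M(t,x)$ and $H(t)=M(t)+G(t/\varepsilon)$. Then $H$ is bounded in $\mathcal H^3(X_{a_2})$.

Comparison with $M(0)+G$ gives $\nu[H]\ge(\kappa-Ct)\nu$. Comparison with $M(t)$ gives $\nu[H]\ge(\kappa-Ce^{-\lambda t/\varepsilon})\nu$. So, for small $\varepsilon$ and a smaller $\kappa$,
$$\nu[H]\ge\kappa\nu\quad\text{on }[0,T]. \tag{4.1}$$

Fix $a=a_2/4$. For $s\in\{0,2\}$ define
$$\|f\|_s^2=\int\|f(\cdot,p)\|_{H^s_x}^2\,dp,\qquad |h|_s=\int w_a(p)\|h(\cdot,p)\|_{H^s_x}\,dp .$$
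By (2.2), $|\nu\sqrt Mf|_s\le C\|f\|_s$.

Consider the system
$$\begin{aligned}
Dh+\varepsilon^{-1}\nu[H]h&=\varepsilon^{-1}K_H^{\rm s}h+\mathcal Cf+S,\\
Df+\varepsilon^{-1}Lf&=\varepsilon^{-1}M^{-1/2}K_H^{\rm b}h+\Sigma+\Theta,
\end{aligned} \tag{4.2}$$
where $P\Theta=0$ and
$$\mathcal Cf=-fD\sqrt M+2\varepsilon^{-1}Q\big(G(t/\varepsilon),\sqrt Mf\big).$$
Then $R=h+\sqrt Mf$ solves
$$DR=2\varepsilon^{-1}Q(H,R)+S+\sqrt M(\Sigma+\Theta).$$
By (2.8) and Proposition 10,
$$|\mathcal Cf|_s\le C\ell(t)\|f\|_s,\qquad \ell(t)=1+\varepsilon^{-1}e^{-\lambda t/\varepsilon},\qquad \int_0^T\ell\le T+\lambda^{-1}. \tag{4.3}$$
The last bound is the reason why the layer need not be small. Put
$$\mathcal N_s(t)=\sup_{[0,t]}\big(\|f\|_s+|h|_s\big)+\Big(\int_0^t\|\nu^{1/2}f\|_s^2\Big)^{1/2}+\frac1\varepsilon\int_0^t|\nu h|_s .$$

**Proposition 11.** *For a fixed large $N$, system (4.2) is uniquely solvable, and for $t\le T$*
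$$\mathcal N_s(t)\le C\Big[\|f(0)\|_s+|h(0)|_s+\int_0^t\big(|S|_s+\|\Sigma\|_s\big)+\Big(\varepsilon\int_0^t\|\nu^{-1/2}\Theta\|_s^2\Big)^{1/2}\Big].$$

*Proof.* **The first equation.** Fix $p$. The function $\nu[H]/\nu(p)$ is bounded in $\mathcal H^3$. Sobolev's inequality gives
$$\|[\partial^\alpha,\nu[H]]\phi\|_{L^2_x}\le C\nu(p)\|\phi\|_{H^{|\alpha|-1}_x},\qquad 1\le|\alpha|\le2 .$$
Use the energy $\sum_{|\alpha|\le s}\eta^{|\alpha|}\|\partial^\alpha\phi\|_{L^2_x}^2$. For small $\eta$, (4.1) absorbs these commutators. Hence the evolution of $D+\varepsilon^{-1}\nu[H]$ from $t'$ to $t$ has norm at most $Ce^{-\kappa\nu(p)(t-t')/\varepsilon}$ on $H^s_x$.

The same holds with $M$ in place of $H$. For fixed $\varepsilon$, all other operators in (4.2) are bounded. Duhamel iteration therefore gives a unique solution with $\mathcal N_s(T)<\infty$.

Integrate the Duhamel formula for $h$ in $p$ and in time. Since $|K_H^{\rm s}h|_s\le C\eta_N|h|_s$, that term is absorbed for large $N$, which we now fix. We obtain
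$$\sup_{[0,t]}|h|_s+\frac1\varepsilon\int_0^t|\nu h|_s\le C|h(0)|_s+C\int_0^t\big(|S|_s+\ell\|f\|_s\big). \tag{4.4}$$

**The second equation.** Write $f^\perp=P^\perp f$. For $|\alpha|\le s$ we use derivatives that commute with $P$:
$$\mathcal Z_\alpha=P\partial^\alpha P+P^\perp\partial^\alpha P^\perp=\partial^\alpha+\sum_{\beta<\alpha}B_{\alpha\beta}\partial^\beta,\qquad B_{\alpha\beta}=\binom\alpha\beta(2P-1)(\partial^{\alpha-\beta}P).$$
This family is triangular, so $\sum_\alpha\|\mathcal Z_\alpha f\|_0$ is equivalent to $\|f\|_s$. Moreover,
$$[D,\mathcal Z_\alpha]f=\sum_{\beta<\alpha}\Big((DB_{\alpha\beta})\partial^\beta f+\sum_j[\hat p_j,B_{\alpha\beta}]\partial_j\partial^\beta f\Big).$$
All the operators on the right have exponentially decaying kernels. Their coefficients are bounded in $x$, except for third derivatives of $U$. These lie in $L^2_x$, and they occur only when $|\alpha|=2$ and $\beta=0$, where we use $H^2_x\subset L^\infty_x$. Thus
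$$\|[D,\mathcal Z_\alpha]f\|_0\le C\|f\|_s .$$

Let $u_\alpha=P^\perp\partial^\alpha f^\perp$ and $d_\alpha=\|\nu^{1/2}u_\alpha\|_0$. Since $P\partial^\alpha f^\perp=-[\partial^\alpha,P]f^\perp$, induction gives
$$\|\nu^{1/2}\partial^\alpha f^\perp\|_0\le C\sum_{\beta\le\alpha}d_\beta .$$
The derivatives of $L$ of order at most two are bounded from $L^2(\nu)$ to $L^2(\nu^{-1})$, uniformly in $x$. Therefore
$$\langle\mathcal Z_\alpha Lf,\mathcal Z_\alpha f\rangle=\langle Lu_\alpha,u_\alpha\rangle+\langle[\partial^\alpha,L]f^\perp,u_\alpha\rangle\ge\kappa d_\alpha^2-Cd_\alpha\sum_{\beta<\alpha}d_\beta .$$
No term here contains $Pf$. Likewise, $\langle\mathcal Z_\alpha\Theta,\mathcal Z_\alpha f\rangle=\langle\partial^\alpha\Theta,u_\alpha\rangle$. Finally, $\|M^{-1/2}K_H^{\rm b}h\|_s\le C_N|h|_s$.

Let $\mathcal E=\sum_\alpha\eta^{|\alpha|}\|\mathcal Z_\alpha f\|_0^2$. For a small fixed $\eta$ the products $d_\alpha d_\beta$ are absorbed, and
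$$\frac{d\mathcal E}{dt}+\frac\kappa\varepsilon\|\nu^{1/2}f^\perp\|_s^2\le C\mathcal E+C\sqrt{\mathcal E}\Big(\frac{|h|_s}\varepsilon+\|\Sigma\|_s\Big)+C\varepsilon\|\nu^{-1/2}\Theta\|_s^2 .$$
Integrate this inequality, use $\|\nu^{1/2}Pf\|_s\le C\|f\|_s$, and insert (4.4). We obtain the claimed bound with the additional term $C\int_0^t\ell\,\mathcal N_s$. Gronwall's lemma and (4.3) remove it. ∎

## 5. Proof of Theorem 1

The remainder $R=F-H$ must satisfy
$$DR=\frac2\varepsilon Q(H,R)+\frac1\varepsilon Q(R,R)-DM+S_0, \tag{5.1}$$
where
$$S_0=\frac2\varepsilon Q\big(M(t)-M(0),G(t/\varepsilon)\big)-\hat p\cdot\nabla_xG(t/\varepsilon).$$
By Proposition 10,
$$\|S_0\|_{H^2(X_{2a})}\le C(1+t/\varepsilon)e^{-\lambda t/\varepsilon},\qquad\text{so}\qquad \int_0^T|S_0|_2\le C\varepsilon .$$

**Step 1: a solution of (5.1) with datum $r_1$.** Let $Y=\{\phi:\nu\phi\in L^2\}$. By Lemma 6 and the boundedness of $\mathsf K$, the operator $L+P:Y\to L^2$ has a uniformly bounded inverse. It is smooth in $U$, with uniformly bounded derivatives, and so is its inverse. Define
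$$f_{\rm c}=-\sum_{i,j}\partial_iU_j\,(L+P)^{-1}P^\perp\big(2\hat p_i\,\partial_{U_j}\sqrt M\big).$$
The Euler equations say that $P(M^{-1/2}DM)=0$. Also $P^\perp\partial_U\sqrt M=0$. Hence
$$Lf_{\rm c}=-M^{-1/2}DM,\qquad \|\nu f_{\rm c}\|_2+\|Df_{\rm c}\|_2\le C .$$
The bound uses $U\in\mathcal H^4$ and $\|\partial_tU\|_{H^3}\le C$. The latter follows from the symmetric form (6.1) of the Euler equations.

Solve (4.2) with data $(f,h)(0)=(-\varepsilon f_{\rm c}(0),r_1)$ and sources
$$S=S_0+\varepsilon\,\mathcal Cf_{\rm c},\qquad \Sigma=-\varepsilon Df_{\rm c},\qquad \Theta=0 .$$
Add $(\varepsilon f_{\rm c},0)$ to the solution and call the result $\mathbf z_0$. It solves (4.2) with data $(0,r_1)$, $S=S_0$ and $\Sigma=-M^{-1/2}DM$. By Proposition 11, its norm $\mathcal N_2(T)$ is at most $C\varepsilon$.

For $\mathbf z=(f,h)$ and $\tilde{\mathbf z}=(\tilde f,\tilde h)$, let $\mathcal B(\mathbf z,\tilde{\mathbf z})$ solve (4.2) with zero data and
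$$S=\varepsilon^{-1}Q(h,\tilde h+2\sqrt M\tilde f),\qquad \Sigma=0,\qquad \Theta=\varepsilon^{-1}\Gamma(f,\tilde f).$$
Let $\mathcal N,\tilde{\mathcal N}$ be the norms $\mathcal N_2(T)$ of $\mathbf z,\tilde{\mathbf z}$. By (2.8) and (2.9),
$$\int_0^T|S|_2\le C\mathcal N\tilde{\mathcal N},\qquad \Big(\varepsilon\int_0^T\|\nu^{-1/2}\Theta\|_2^2\Big)^{1/2}\le C\varepsilon^{-1/2}\mathcal N\tilde{\mathcal N}.$$
So $\mathcal B$ has norm at most $C\varepsilon^{-1/2}$. For small $\varepsilon$, the map $\mathbf z\mapsto\mathbf z_0+\mathcal B(\mathbf z,\mathbf z)$ is a contraction on a ball of radius $C\varepsilon$. Its fixed point gives a solution $R^\sharp=h+\sqrt Mf$ of (5.1) with $R^\sharp(0)=r_1$ and
$$\sup_{[0,T]}|R^\sharp|_2+\int_0^T|\nu R^\sharp|_2\le C\varepsilon . \tag{5.2}$$

**Step 2: comparison with the nonnegative solution.** Let $b=2a$, or $b=a_0$ in the last case of the theorem. In both cases $H$ is bounded in $L^\infty_xX_{b'}$ for some $b'>b$, and $w_b(|DM|+|S_0|)\le C$.

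Let $F\ge0$ be the maximal solution from Lemma 5 with weight $w_b$. Put $R=F-H$ and
$$y(t)=\sup_{[0,t]}\|w_bR\|_{L^\infty}.$$
By (2.10),
$$DR+\varepsilon^{-1}\nu[F]R=\varepsilon^{-1}\big(Q^+(F+H,R)-H\nu[R]\big)-DM+S_0 . \tag{5.3}$$
By (2.7), the right side times $w_b$ is bounded on compact intervals of the lifespan. Since $\nu[F]\ge0$, the function $y$ is continuous.

Suppose $y(t_1)\le\Lambda\varepsilon$, where $\Lambda\ge1$ will be fixed in Step 3 and $\varepsilon$ is small in terms of $\Lambda$. Then $\nu[F]\ge\kappa\nu/2$ on $[0,t_1]$.

Regard (5.3) as a linear equation with $F$ given. By (2.6), its Duhamel series converges both in $\|w_a\cdot\|_{L^\infty}$ and in $|\cdot|_0$. Hence $\sup_{[0,t_1]}|R|_0+\int_0^{t_1}|\nu R|_0$ is finite.

The difference $r=R-R^\sharp$ solves
$$Dr=2\varepsilon^{-1}Q(H,r)+Q(V,r),\qquad V=(R+R^\sharp)/\varepsilon,\qquad r(0)=r_2 .$$
Put $\zeta(t)=\int\nu w_a\|V\|_{L^\infty_x}dp$. By (5.2) and the bound on $y$, we have $\int_0^{t_1}\zeta\le C\Lambda$ and $\int w_a\|V\|_{L^\infty_x}dp\le C\Lambda$. So (2.8) gives
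$$|Q(V,r)|_0\le C\zeta|r|_0+C\Lambda|\nu r|_0 .$$

Solve (4.2) with $s=0$, data $(0,r_2)$, the given source $S=Q(V,r)$, and $\Sigma=\Theta=0$. Linear uniqueness gives $r=h+\sqrt Mf$. Since $|\nu r|_0\le|\nu h|_0+C\|f\|_0$, Proposition 11 yields
$$\mathcal N_0(t)\le C\varepsilon^3+C\int_0^t(\zeta+\Lambda)\mathcal N_0+C\Lambda\varepsilon\,\mathcal N_0(t).$$
Absorbing the last term and applying Gronwall's lemma, we get
$$\sup_{[0,t_1]}|r|_0\le C_\Lambda\varepsilon^3 . \tag{5.4}$$

**Step 3: the pointwise bound.** Write $\phi=w_b|R|$ and $y=y(t_1)$. Take a new truncation parameter $N$. Duhamel's formula for (5.1), together with (2.6), (2.7) and (4.1), gives
$$\phi(t,x,p)\le C(\varepsilon+y^2+\eta_Ny)+\frac C\varepsilon\int_0^te^{-\kappa(t-t')/\varepsilon}\!\int(k\mathbf 1_{\Omega_N})(p,q)\,\phi\big(t',x-(t-t')\hat p,q\big)\,dq\,dt' .$$
Here $C$ is independent of $N$ and $\Lambda$.

Insert this inequality into itself, and call the second time variable $t''$. The row integrals of $k$ are bounded independently of $N$. Hence the times with $t'-t''\le\eta\varepsilon$ contribute at most $C\eta y$.

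For the remaining times, bound both kernels by $C_N$ and write $R=R^\sharp+r$. The map $q\mapsto x_1-(t'-t'')\hat q$ has Jacobian of modulus $(t'-t'')^3\gamma_q^{-5}$. Therefore, for every $x_1$,
$$\iint_{|q|,|z|\le N}\big|R\big(t'',x_1-(t'-t'')\hat q,z\big)\big|\,dq\,dz\le C_N\big(|R^\sharp(t'')|_2+(\eta\varepsilon)^{-3/2}|r(t'')|_0\big).$$
Fix $N$ large and $\eta$ small. By (5.2) and (5.4),
$$y\le C_0\varepsilon+C_0y^2+C_\Lambda\varepsilon^{3/2},$$
with $C_0$ independent of $\Lambda$. We may assume $y(0)\le C_0\varepsilon$.

Take $\Lambda=C_0+2$. For small $\varepsilon$, the assumption $y(t_1)\le\Lambda\varepsilon$ then implies $y(t_1)\le(C_0+1)\varepsilon$. By continuity of $y$ and Lemma 5, the solution exists on $[0,T]$ and $y(T)\le\Lambda\varepsilon$. The bound on $G$ is Proposition 10. ∎

## 6. Proof of Theorem 2

**Reduction of (a) to (b).** The map $(\delta,U)\mapsto\int\psi M_\delta[U]\,dp$ is smooth. At $\delta=0$ it is the diffeomorphism
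$$U\mapsto\big(n,\ nu,\ \tfrac12n(|u|^2+3\theta)\big).$$
For small $\delta$ it therefore has an inverse, smooth jointly in $\delta$, near the closure of the range of the moments of $\mu(0)$.

Since $|E-|p|^2/2|\le\delta|p|^4/8$, the relativistic and classical moments of $F_0$ differ by $O(\delta)$ in $\mathcal H^4$. Applying the inverse gives $U_0^c$ as in (b), with a larger $A$. Since $E\le|p|^2/2$, hypothesis (H1) holds uniformly in $c$.

**The Euler flows.** The five functions $\partial_{U_j}\log M$ form a basis of the span of $\psi$, because $(u,\theta)\mapsto(u/\theta,\gamma_u/\theta)$ has a smooth inverse. So (1.2) is equivalent to
$$\sum_{i=0}^3\mathsf A_i(\delta,U)\partial_iU=0,\qquad \mathsf A_i=\int\hat p_i\,(\partial_U\log M)^{\otimes2}M\,dp, \tag{6.1}$$
where $\partial_0=\partial_t$ and $\hat p_0=1$. These matrices are symmetric and smooth in $(\delta,U)$ up to $\delta=0$. The matrix $\mathsf A_0$ is uniformly positive on compact sets.

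We use the standard theory of symmetric hyperbolic systems [Ma, Chapter 2]. An $\mathcal H^4$ solution exists locally. It continues, with a bound in $\mathcal H^4$, as long as its values stay in a compact set of states and its gradient stays bounded.

Let $U^c$ be the solution with datum $U_0^c$, and let $W=U^c-U^\infty$. While $\|W\|_{\mathcal H^3}$ stays below a small fixed number, $U^c$ is thus uniformly bounded in $\mathcal H^4$. Moreover,
$$\sum_i\mathsf A_i(\delta,U^c)\partial_iW=-\sum_i\big(\mathsf A_i(\delta,U^c)-\mathsf A_i(0,U^\infty)\big)\partial_iU^\infty .$$
The right side has $H^3$ norm at most $C(\delta+\|W\|_{\mathcal H^3})$, and the limit of $W$ at infinity is constant in time. The $H^3$ energy estimate gives $\|W\|_{\mathcal H^3}\le C\delta$. So, for small $\delta$, $U^c$ is an Euler flow on all of $[0,T]$ with a uniform bound.

The energy $E$ decreases as $\delta$ increases. Hence (2.2) and the mean value theorem give
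$$|M_\delta[U^c]-\mu|\le C\delta e^{-2a_*E}.$$
Theorem 1 now gives (1.3).

**The lower bound.** Subscripts on $D$ and $Q$ now indicate the value of $\delta$. Write $U^\infty=(n,u,\theta)$ and
$$\Xi=\frac1{4\theta}Q_0(\mu,|p|^4\mu).$$
We first show that $D_0\mu$ and $\Xi$ are linearly independent on $J\times\mathbb R^6$.

Suppose $D_0\mu\equiv0$. The cubic terms of the polynomial $D_0\log\mu$ give $\nabla\theta=0$, so $\theta$ equals its time-independent limit at infinity. The quadratic terms then show that the symmetric gradient of $u$ vanishes. Hence $u$ is affine and bounded, so it is constant as well. The linear terms give $\nabla n=0$. This contradicts the hypothesis, so $D_0\mu\not\equiv0$.

Next, let $\xi=p-u$ and $\phi=|\xi|^4-10\theta|\xi|^2+15\theta^2$. This polynomial is orthogonal in $L^2(\mu\,dp)$ to all polynomials of degree at most three. So $\int\phi\,D_0\mu\,dp=0$.

The function $L(\phi\sqrt\mu)$ is radial in $\xi$. The spherical mean of $|p|^4$ about $u$ is $|\xi|^4+\frac{10}3|u|^2|\xi|^2+|u|^4$, which differs from $\phi$ by a collision invariant. Thus
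$$\int\phi\,\Xi\,dp=-\frac1{8\theta}\big\langle|p|^4\sqrt\mu,L(\phi\sqrt\mu)\big\rangle=-\frac1{8\theta}\big\langle\phi\sqrt\mu,L(\phi\sqrt\mu)\big\rangle<0 .$$
This proves independence. We can therefore fix $\chi\in C_c^\infty(J\times\mathbb R^6)$ with
$$\langle D_0\mu,\chi\rangle=\langle\Xi,\chi\rangle=1 .$$

Let $\mathfrak e$ be the left side of (1.4). Integration by parts and the weak form of $Q$ give
$$\langle D_\delta F,\chi\rangle=1+O(\mathfrak e+\delta),\qquad \langle Q_\delta(F,F),\chi\rangle=\langle Q_\delta(\mu,\mu),\chi\rangle+O(\mathfrak e).$$
Put $\tilde M=M_\delta[U^\infty]$. Since $Q_\delta(\tilde M,\tilde M)=0$,
$$Q_\delta(\mu,\mu)=-Q_\delta(\mu+\tilde M,\tilde M-\mu).$$
As $\delta\to0$, the quotient $(\tilde M-\mu)/\delta$ converges, with an exponential majorant, to
$$\mu\Big(\frac{|p|^4}{8\theta}+\text{a classical collision invariant}\Big).$$
Dominated convergence gives $\langle Q_\delta(\mu,\mu),\chi\rangle=-\delta+o(\delta)$.

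Testing $\varepsilon D_\delta F=Q_\delta(F,F)$ against $\chi$ now yields
$$\varepsilon+\delta\le C\mathfrak e+C\varepsilon\delta+o(\delta).$$
This is (1.4). ∎

## References

[ACGM] R. Alonso, J. Cañizo, I. Gamba, C. Mouhot, A new approach to the creation and propagation of exponential moments in the Boltzmann equation, *Comm. PDE* 38 (2013).

[AGT] R. Alonso, I. Gamba, M. Tasković, Exponentially-tailed regularity and time asymptotic for the homogeneous Boltzmann equation, arXiv:1711.06596.

[C] R. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, *Comm. Pure Appl. Math.* 33 (1980).

[CIP] C. Cercignani, R. Illner, M. Pulvirenti, *The Mathematical Theory of Dilute Gases*, Springer, 1994.

[CK] C. Cercignani, G. Kremer, *The Relativistic Boltzmann Equation: Theory and Applications*, Birkhäuser, 2002.

[COWX] C. Cao, J. Ouyang, Y. Wang, C. Xiao, The global well-posedness and Newtonian limit for the relativistic Boltzmann equation in a periodic box, arXiv:2401.17634.

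[GJJ] Y. Guo, J. Jang, N. Jiang, Local Hilbert expansion for the Boltzmann equation, *Kinet. Relat. Models* 2 (2009).

[GMM] M. Gualdani, S. Mischler, C. Mouhot, Factorization of non-symmetric operators and exponential H-theorem, *Mém. Soc. Math. Fr.* 153 (2017).

[GPV] I. Gamba, V. Panferov, C. Villani, Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation, *Arch. Ration. Mech. Anal.* 194 (2009).

[JSY] J. W. Jang, R. Strain, S.-B. Yun, Propagation of uniform upper bounds for the spatially homogeneous relativistic Boltzmann equation, arXiv:1907.05784.

[La] M. Lachowicz, On the initial layer and the existence theorem for the nonlinear Boltzmann equation, *Math. Methods Appl. Sci.* 9 (1987).

[Li] P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications I, *J. Math. Kyoto Univ.* 34 (1994).

[LZ] Y. Li, M. Zhong, Incompressible Navier–Stokes limit of the relativistic Boltzmann equation with the optimal convergence rate, arXiv:2609.22738.

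[Ma] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.

[Mo] C. Mouhot, Rate of convergence to equilibrium for the spatially homogeneous Boltzmann equation with hard potentials, *Comm. Math. Phys.* 261 (2006).

[N] T. Nishida, Fluid dynamical limit of the nonlinear Boltzmann equation to the level of the compressible Euler equation, *Comm. Math. Phys.* 61 (1978).

[S] R. Strain, Coordinates in the relativistic Boltzmann theory, arXiv:1011.5093.

[SS] J. Speck, R. Strain, Hilbert expansion from the Boltzmann equation to relativistic fluids, *Comm. Math. Phys.* 304 (2011).

[UA] S. Ukai, K. Asano, The Euler limit and initial layer of the nonlinear Boltzmann equation, *Hokkaido Math. J.* 12 (1983).

[WX] Y. Wang, C. Xiao, Hydrodynamic limit and Newtonian limit from the relativistic Boltzmann equation to the classical Euler equations, arXiv:2308.16646.

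[WXZ] Y. Wang, H. Xiong, H. Zhang, Hydrodynamic limit and Newtonian limit from the relativistic Vlasov–Maxwell–Boltzmann system to the classical Euler–Poisson system, arXiv:2605.16382.

[YY] D. Yang, H. Yu, The Euler limit of the relativistic Boltzmann equation, *Commun. Math. Anal. Appl.* 2 (2023), 142–220.
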